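\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\K}{\mathbb{K}}
\newcommand{\mc}{\mathcal}\newcommand{\mf}{\mathfrak}\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vir}{Vir}\DeclareMathOperator{\SLE}{SLE}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title{Fusion of null-vector equations for all $\kappa$ and all Kac labels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study partition functions satisfying null-vector equations with arbitrary labels $(r,s)$ and $(r',s')$ at two colliding boundary points. For every $\kappa>0$, and with no growth assumption, they have a convergent Frobenius expansion with generalized functions as coefficients. A leading coefficient of weight $h_{r+r'-1,s+s'-1}$ always satisfies the null-vector equation with that label. This extends Dub\'edat's fusion theorem, which requires $(r',s')=(2,1)$, $\kappa$ irrational, a sign condition and an a priori bound. We give a criterion for the other fusion channels, which is sharp when $(r',s')=(2,1)$, and show that the coefficients need not be smooth.

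The proof combines a deformation of the fusion product in the central charge with Gevrey estimates for a Fuchsian equation.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Conformal Field Theory of Belavin, Polyakov and Zamolodchikov \cite{BPZ}, the singular vector $\Delta_{r,s}$ of a Verma module gives a differential equation of order $rs$ for correlators of a field of weight $h_{r,s}$. When two such fields, with labels $(r,s)$ and $(r',s')$, collide, the fusion rules predict that the resulting fields are again degenerate, with labels in
\begin{equation}\label{eq:Lambda}
\Lambda=\{|r-r'|+1,|r-r'|+3,\dots,r+r'-1\}\times\{|s-s'|+1,|s-s'|+3,\dots,s+s'-1\}.
\end{equation}
We call the elements of $\Lambda$ \emph{channels}, and $(r+r'-1,s+s'-1)$ the \emph{top channel}.

For Schramm--Loewner Evolutions there is no operator algebra to appeal to, only a partition function solving two equations. Dub\'edat \cite[Theorem 15]{Fus} proved a fusion rule in this situation, on general bordered surfaces. Let $\tau=4/\kappa$ and $(r',s')=(2,1)$. Assume that $\tau$ is irrational, that $r\tau>s$, and that the partition function obeys a bound excluding the smaller indicial exponent. Then its renormalized limit exists, is smooth, and is annihilated by $\Delta_{r+1,s}$. He expected that both conditions on $\tau$ could be removed, and that a general solution is a sum of two Frobenius series whose leading terms satisfy null-vector equations.

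For labels in the first row of the Kac table, the algebraic step has since been extended to $\kappa=4$ by Lafay, Peltola and Roussillon \cite{LPR}, and to $\kappa=2$ by the same authors and Karrila \cite{KLPR}. The case of two level 2 equations holds for all $\kappa$ by a direct computation \cite{Fus}; see \cite{Cai} for a recent application. For irrational $\kappa$, solutions of the first-row equations with prescribed asymptotics are constructed in \cite{KP,Pel}. When every marked point carries a level 2 equation, the solution space is finite-dimensional, and it is classified without growth conditions in \cite{CHW}.

Our main result, Theorem \ref{Thm:main}, covers all $\tau>0$, all pairs of labels and all solutions. Every solution has a convergent Frobenius expansion, possibly with logarithms, whose exponents are those of the channels up to nonnegative integers. Its coefficients are Gevrey ultradistributions, and they are distributions as soon as the solution has polynomial growth. A leading coefficient in the top channel always satisfies the predicted equation. The same holds in every channel if $\kappa$ is irrational, or if $\kappa<8$ and the labels are in the first row. In particular, Dub\'edat's theorem is true as stated for rational $\tau$ as well (Corollary \ref{Cor:limit}).

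Two natural strengthenings are false. The coefficients need not be smooth (Proposition \ref{Prop:rough}). Also, for $(r',s')=(2,1)$, the equation of the channel $(r-1,s)$ can fail, and this happens exactly when $r\tau\in\{1,\dots,s\}$ (Proposition \ref{Prop:exc}). For general labels and rational $\tau$, we give only a sufficient condition on the lower channels and do not determine exactly which ones fail. Nor do we decide whether coefficients that are not distributions actually occur.

On the algebraic side, we use the fusion product of Nahm \cite{Nahm} and Gaberdiel--Kausch \cite{GK}. We form it over a ring of power series in the parameter, an idea found in the work of Kazhdan and Lusztig \cite{KL} on affine algebras. We show that this family is flat, which lets us transfer information from the known generic fusion rules \cite{FZ,CJORY} to rational $\tau$. Related conjectures and results for Kac modules, which have the same characters as our modules but in general another structure, are in \cite{MRR,MS}. The analytic side follows the method of scales of Banach spaces for Fuchsian equations \cite{BG}. The idea of generalized boundary values at a regular singularity comes from Kashiwara and Oshima \cite{KO}.

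Section 2 gives an example that explains the need for generalized coefficients. Sections 3 and 4 contain the algebraic and analytic arguments, and are independent of each other. Section 5 combines them. Section 6 treats the fusion of several points. Throughout, $\N=\{0,1,\dots\}$ and $\N^*=\N\setminus\{0\}$.

\section{A chordal SLE observable}

Let $\kappa\le4$, $\tau=4/\kappa$ and $h=h_{2,1}=(6-\kappa)/(2\kappa)$. For $x<y<z_1<z_2<z_3$, consider the equation
\begin{equation}\label{eq:level2}
\Big(\partial_x^2+\frac{\tau}{y-x}\partial_y-\frac{\tau h}{(y-x)^2}+\sum_i\frac{\tau}{z_i-x}\partial_{z_i}\Big)f=0
\end{equation}
and the one obtained by exchanging $x$ and $y$. The indicial exponents at $y=x$ are $-2h$ and $2/\kappa$.

\begin{Prop}\label{Prop:rough}
Let $\Phi$ be bounded and continuous on $(0,1)$. There is a smooth solution $f$ of both equations, translation invariant and homogeneous of degree $-2h$, such that $(y-x)^{2h}f$ is bounded and
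$$\lim_{y\downarrow x}(y-x)^{2h}f=\Phi\Big(\frac{z_2-z_1}{z_3-z_1}\Big).$$
\end{Prop}
\begin{proof}
Let $\gamma$ be a chordal $\SLE_\kappa$ from $x$ to $y$ in the upper half-plane $\mathbb H$. Let $G(z)=z+O(1/z)$ map the unbounded component of $\mathbb H\setminus\gamma$ conformally onto $\mathbb H$. Set
$$u=\mathbb E\,\Phi\Big(\frac{G(z_2)-G(z_1)}{G(z_3)-G(z_1)}\Big),\qquad f=(y-x)^{-2h}u.$$
We can realize $G(z)=x+tG_1((z-x)/t)$, where $t=y-x$ and $G_1$ corresponds to $(x,y)=(0,1)$. Hence $u$ is invariant under translations and dilations. By dominated convergence it is continuous and has the stated limit.

Seen from infinity, $\gamma$ is an $\SLE_\kappa(\kappa-6)$ with force point $y$. By the domain Markov property, $u$ evaluated along the Loewner flow is a local martingale. The generator
$$\frac\kappa2\partial_x^2+\frac{\kappa-6}{x-y}\partial_x+\frac2{y-x}\partial_y+\sum_i\frac2{z_i-x}\partial_{z_i}$$
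is hypoelliptic, so $u$ is smooth and annihilated by it (see \cite{Loc,PW} for this standard step). This is \eqref{eq:level2}. The other equation follows from the reversibility of $\gamma$ \cite{Zhan}.
\end{proof}

Take $\kappa$ irrational and $\Phi$ nowhere differentiable. Then $f$ has polynomial growth and the exponents do not differ by an integer, yet $f$ is not a sum of two Frobenius series with smooth coefficients. So the statement expected after Lemma 2 of \cite{Fus} does not hold.

Smoothness can also fail in the top channel. At $\kappa=4$ we have $\Delta_{1,2}=\Delta_{2,1}$ and $h_{2,2}=0$, so the example is a fusion $(1,2)\times(2,1)\to(2,2)$, for which $r\tau<s$.

\section{Algebraic deformation}

\subsection{Verma modules}

For $\tau\in\C^*$, set
$$c=13-6(\tau+\tau^{-1}),\qquad h(\nu)=\frac{\nu^2-(\tau-1)^2}{4\tau},\qquad h_{a,b}=h(a\tau-b).$$
Let $M(h)$ be the Verma module of central charge $c$ and weight $h$, with generator $v$, and let $L(h)$ be its simple quotient. We say that $L(h)$ \emph{occurs} in a module if it is a subquotient of it. We use the following classical facts \cite{FF}, \cite[Chapters 5 and 6]{IK}.

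\begin{itemize}
\item[(V1)] For $\lambda=(a,b)\in(\N^*)^2$, the module $M(h_\lambda)$ has a singular vector $\Delta_\lambda v$ at level $ab$, which generates a copy of $M(h(a\tau+b))$. Here $\Delta_\lambda=L_{-1}^{ab}+\cdots$ has coefficients in $\Q[\tau,\tau^{-1}]$. We denote the quotient by $K_\lambda$.
\item[(V2)] $L(h')$ has multiplicity at most one in $M(h)$. It occurs only if $M(h')$ is reached from $M(h)$ by a chain of embeddings as in (V1). If $\tau\notin\Q$, the $K_\lambda$ are simple and pairwise non-isomorphic.
\end{itemize}

Let $\mf m=\bigoplus_{k\ge2}\C L_{-k}$. Over $\mc U(\mf m)$, a Verma module is free with basis $(L_{-1}^iv)_{i\ge0}$, and $L_{-1}^j\Delta_{a,b}v$ is monic of degree $ab+j$ in this basis. Consequently
\begin{equation}\label{eq:free}
K_{a,b}\text{ is free over }\mc U(\mf m),\text{ with basis }(L_{-1}^iv)_{0\le i<ab}.
\end{equation}

\begin{Lem}\label{Lem:absent}
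Let $\tau>0$, $\mu=(r,s)$ and $\lambda=(r+2a,s+2b)$ with $a,b\in\N$. If $h^*$ is the weight of $\Delta_\lambda v$, then $L(h^*)$ does not occur in $K_\mu$.
\end{Lem}
\begin{proof}
Write $\nu\to\nu'$ if $\nu=\nu'$, or if one of the two numbers $(\nu'\pm\nu)/2$ is in $\N^*$ and the other is in $\tau\N^*$. The nontrivial arrows are the embeddings $M(h(\nu'))\subset M(h(\nu))$ of (V1). Along an arrow, the class of $\pm\nu$ is preserved modulo $2$, and also modulo $2\tau$.

Let $\nu=r\tau+s$ and $\nu'=\nu+2(a\tau+b)$, so that $h^*=h(\nu')$. Suppose that $L(h^*)$ occurs in $M(h_\mu)$. By multiplicity one, it is enough to join $\nu$ to $\nu'$ by arrows. We may assume $\nu'\ne\nu$. Put $d=(\nu'-\nu)/2$ and $e=(\nu'+\nu)/2$. By (V2), one of $d,e$ lies in $\Z$ and one of them lies in $\tau\Z$. There are three cases.

If $d\in\Z$ and $e\in\tau\Z$, or conversely, then $\nu\to\nu'$.

If $e\in\Z\cap\tau\Z$, then $\nu\to e+a\tau-b\to\nu'$. Indeed, the half-differences and half-sums of the two steps are $(a\tau,e-b)$ and $(b,e+a\tau)$.

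If $d\in\Z\cap\tau\Z$, write $\tau=q/p$ in lowest terms, so that $d\in q\N^*$. Write also $\nu=r_0\tau+s_0$ with integers $1\le r_0\le p$ and $s_0\ge1$. Then $\nu\to2d-r_0\tau+s_0\to\nu'$. The corresponding pairs are $(d-r_0\tau,d+s_0)$ and $(r_0\tau,2d+s_0)$, and $d\ge r_0\tau$.
\end{proof}

\subsection{The fusion product}

Fix $\tau>0$ and two labels, and let $B=K_{r,s}\otimes K_{r',s'}$, with generators $v,v'$ in the two factors. Let $\mf g=\C[\zeta,\zeta^{-1},(\zeta-1)^{-1}]$. If $\xi\in\mf g$ has Laurent expansions $\sum a_n\zeta^{n+1}$ at $0$ and $\sum a'_n(\zeta-1)^{n+1}$ at $1$, set
$$\xi\cdot(u\otimes u')=\sum_na_nL_nu\otimes u'+\sum_na'_n\,u\otimes L_nu'.$$
The commutator of the actions of $\xi$ and $\omega$ is the action of $\xi'\omega-\xi\omega'$, plus the scalar $\frac c{12}(\mathrm{Res}_0+\mathrm{Res}_1)\xi'''\omega$. In particular $L_n\mapsto\zeta^{n+1}$ is a Virasoro action on $B$ with central charge $c$.

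We write $\xi=\sum_k\xi_k\zeta^{1-k}$ for the expansion at infinity, and let $\mf g_k$ be the space of $\xi$ that are $O(\zeta^{1-k})$ there. Let $J_n\subset B$ be spanned by the vectors $\omega_1\cdots\omega_p\cdot b$ with $b\in B$, $\omega_i\in\mf g_{k_i}$, $k_i\ge1$ and $\sum k_i\ge n$. Thus $J_n=B$ for $n\le0$.

All of this also makes sense over $R=\C[[\eps]]$, with $\tau+\eps$ in place of $\tau$. We carry out the construction in both cases at once.

\begin{Lem}\label{Lem:filt}
We have $\mf g_k\cdot J_n\subset J_{n+k}$ for all $k,n\in\Z$. The quotient $B/\mf g_2B$ is spanned by $rsr's'$ elements.
\end{Lem}
\begin{proof}
The first claim follows by commuting an element of $\mf g_k$ past $\omega_1$ and using induction on $p$. Indeed $[\mf g_k,\mf g_l]\subset\mf g_{k+l}$, and the scalar term vanishes if $k+l>0$.

For $k\ge2$, the vector $\zeta^{1-k}\cdot(u\otimes u')$ equals $L_{-k}u\otimes u'$ plus terms of lower total level. The same holds for $(\zeta-1)^{1-k}$ and the second factor. By \eqref{eq:free} and induction on the level, the vectors $L_{-1}^iv\otimes L_{-1}^jv'$ with $i<rs$ and $j<r's'$ span $B/\mf g_2B$.
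\end{proof}

The space $J_n/J_{n+1}$ is the sum of the images of $B/J_1$ under the finitely many monomials $L_{-k_1}\cdots L_{-k_p}$ with $k_i\ge1$ and $\sum k_i=n$. Hence $B/J_n$ is finitely generated. It splits into generalized eigenspaces $(B/J_n)_\eta$ of $L_0$, with $\eta\in\C$. Over $R$ this means that $L_0-\eta$ is nilpotent modulo $\eps$, and the splitting is given by Hensel's lemma.

The eigenvalues on $J_n/J_{n+1}$ are among those on $B/J_1$ shifted by $n$. Therefore $(B/J_n)_\eta$ is independent of $n$ for large $n$. Call it $F_\eta$, and let $b\mapsto[b]_\eta$ be the projection of $B$ onto it. The weights $\eta$ with $F_\eta\neq0$ lie in finitely many translates of $\N$. By Lemma \ref{Lem:filt}, $F=\bigoplus_\eta F_\eta$ is a Virasoro module, and
\begin{equation}\label{eq:proj}
[\xi\cdot b]_\eta=\sum_k\xi_kL_{-k}[b]_{\eta-k}.
\end{equation}
From now on we write $B^R,F^R$ for the objects over $R$. By construction, $F=F^R/\eps F^R$.

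We need the existence part of the generic fusion rules.
\begin{itemize}
\item[(V3)] If the parameter lies in $\C\setminus\Q$ and $\mu\in\Lambda$, there is a nonzero linear map $Y_\mu$ from $B$ to the product of the level subspaces of $K_\mu$ such that $Y_\mu(\xi\cdot b)=\sum_k\xi_kL_{-k}Y_\mu(b)$.
\end{itemize}
The map $Y_\mu$ is the value at $1$ of an intertwining operator. See \cite[Section 2]{FZ} for $s=s'=1$ and \cite[Section 5]{CJORY} for the general case.

For $\eta\in\C$, set
$$\Lambda(\eta)=\{\mu\in\Lambda:\ \eta-h_\mu\in\N\}.$$

\begin{Prop}\label{Prop:F}
For every $\tau>0$ the following hold.
\begin{enumerate}
\item $F$ has the same character as $\bigoplus_{\mu\in\Lambda}K_\mu$.
\item $(L_0-\eta)^{|\Lambda(\eta)|}=0$ on $F_\eta$. If $\tau\notin\Q$, then $L_0$ is diagonalizable.
\item Every simple module occurring in the submodule generated by $F_\eta$ occurs in $K_\mu$ for some $\mu\in\Lambda(\eta)$.
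\end{enumerate}
\end{Prop}
\begin{proof}
We show that $F^R$ has no torsion, by comparing two bounds on its size.

{\bf Upper bound.} By \eqref{eq:proj}, any finite sum of weight spaces of $F^R/\mf mF^R$ is a quotient of $B^R/\mf g_2B^R$. Lemma \ref{Lem:filt}, Nakayama's lemma and induction on the weight then give a graded surjection
$$\pi:(R\otimes\mc U(\mf m))^{d}\longrightarrow F^R,\qquad d\le rsr's',$$
for suitable degrees of the $d$ generators.

{\bf Lower bound.} Let $\K$ be an algebraic closure of $\C((\eps))$. It is isomorphic to $\C$ as an abstract field, and $\tau+\eps$ is transcendental over $\Q$. Our modules are defined over $\Q(\tau+\eps)$, so (V2) and (V3) apply over $\K$. Write $K_\mu^\K$ for the corresponding simple modules.

The level $n$ component of $Y_\mu$ vanishes on $J_{n+1}$, and turns $L_0$ into the scalar $h_\mu(\tau+\eps)+n$. Its restriction to $B^R$ therefore factors through $F^R_{h_\mu+n}$, where $h_\mu=h_\mu(\tau)$. These components form a nonzero Virasoro morphism $F^R\otimes_R\K\to K^\K_\mu$. Since the targets are simple and pairwise non-isomorphic, we get a surjection
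$$Y:F^R\otimes_R\K\longrightarrow\bigoplus_{\mu\in\Lambda}K_\mu^\K.$$
It is graded if level $n$ of $K_\mu^\K$ is placed in degree $h_\mu+n$.

{\bf Flatness.} By \eqref{eq:free}, the target of $Y$ is free over $\K\otimes\mc U(\mf m)$, of rank
$$\sum_{(a,b)\in\Lambda}ab=rr'\cdot ss'.$$
Reducing the surjection $Y\circ\pi$ modulo $\mf m$ shows that $d=rsr's'$, and that the two free modules have generators in the same degrees. Counting dimensions in each degree, $Y\circ\pi$ is bijective over $\K$. Hence $\pi$ is injective, each $F^R_\eta$ is free over $R$, and $Y$ is an isomorphism.

{\bf Conclusion.} Statement 1 follows. On $F^R_\eta\otimes\K$, and so on $F^R_\eta$, we have
$$\prod_{\mu\in\Lambda(\eta)}\big(L_0-\eta-h_\mu(\tau+\eps)+h_\mu(\tau)\big)=0.$$
Setting $\eps=0$ gives the first part of 2. If $\tau\notin\Q$, applying (V3) at $\tau$ itself gives a surjection $F\to\bigoplus K_\mu$, which is bijective by 1.

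For 3, let $E$ be the set of elements of $F^R$ that lie in the submodule generated by $F^R_\eta$ after multiplication by some power of $\eps$. Since $F^R/E$ is torsion-free, $E/\eps E$ is a submodule of $F$, and it contains $F_\eta$. On the other hand, $E\otimes\K$ is a submodule of $\bigoplus_{\mu\in\Lambda(\eta)}K_\mu^\K$, so it is the sum of some of these simple modules. Thus $E/\eps E$ has the character of the sum of the corresponding $K_\mu$. The character determines the multiplicities of simple modules, which proves 3.
\end{proof}

\section{Frobenius series}

Let $U\subset\R^d$ be open, $0<\delta\le1$ and $\theta=t\partial_t$. We consider operators
\begin{equation}\label{eq:P}
P=\chi(\theta)-\sum_{j=0}^{N-1}\theta^j\circ tD_j(t).
\end{equation}
Here $\chi$ is a monic polynomial of degree $N$ with constant coefficients. Each $D_j(t)$ is a differential operator on $U$ of order at most $(N-j)/2$, with coefficients holomorphic in a complex neighborhood of $\{|t|<2\delta\}\times U$. No hypoellipticity is assumed.

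\subsection{Gevrey norms}

For a compact set $A\subset U$ and $\rho>0$, let
$$|\phi|_\rho=\sum_{\beta\in\N^d}\frac{\rho^{|\beta|}}{(\beta!)^{3/2}}\sup_A|\partial^\beta\phi|.$$
Let $\mc G$ be the space of smooth functions supported in some $A$ and with $|\phi|_\rho<\infty$ for some $\rho$. Let $\mc G'$ be the Fr\'echet space of linear forms $u$ on $\mc G$ for which all the seminorms
$$\|u\|_{A,\rho}=\sup\{|u(\phi)|:\ \mathrm{supp}\,\phi\subset A,\ |\phi|_\rho\le1\}$$
are finite. These are the Gevrey ultradistributions of order $3/2$. Since $\mc G$ is dense in $C^\infty_c(U)$, we have $C^\infty\subset\mc D'\subset\mc G'$.

Leibniz' rule gives $|a\phi|_\rho\le|a|_\rho|\phi|_\rho$, and $|a|_\rho$ is finite for all $\rho$ if $a$ is analytic. For $\rho/2\le\rho_1<\rho_2\le\rho$,
$$|\partial_i\phi|_{\rho_1}\le\sup_n\frac{(n+1)^{3/2}\rho_1^n}{\rho_2^{n+1}}\,|\phi|_{\rho_2}\le C(\rho_2-\rho_1)^{-3/2}|\phi|_{\rho_2}.$$
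Apply this to the transposes of the $D_j$, dividing $[\rho/2,\rho]$ into $n$ equal parts. With $e_i=N-j_i$ and $|t_i|\le\delta$, we obtain
\begin{equation}\label{eq:prod}
\|D_{j_1}(t_1)\cdots D_{j_n}(t_n)u\|_{A,\rho}\le C^nn^{\frac34\sum e_i}\|u\|_{A,\rho/2}.
\end{equation}
Constants $C$ may depend on $A$ and $\rho$, but not on $n$ or $t$. The loss in \eqref{eq:prod} will be absorbed by the estimate
\begin{equation}\label{eq:gain}
\sum_{e\in\{1,\dots,N\}^n}n^{\frac34\sum e_i}\prod_{i=1}^n\int_0^\infty\sigma^{e_i-1}\exp(-i\sigma)\,d\sigma\le C^nn^{-n/4}.
\end{equation}
To prove it, note that the $i$-th integral is $(e_i-1)!/i^{e_i}$, that $\prod_i(n/i)^{e_i}\le(n^n/n!)^N\le\exp(Nn)$, and that $\sum e_i\ge n$.

\subsection{Expansion of solutions}

A \emph{Frobenius series} is a finite sum of terms $t^\gamma(\log t)^ju(t)$, where $\gamma\in\C$ and $u$ is holomorphic in a disc around $0$ with values in $\mc G'$. We write $u=O(t^q)$ in a space $\mc E$ if $t^{-q}u(t)$ is continuous and bounded on $(0,\delta]$ with values in $\mc E$.

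\begin{Lem}\label{Lem:frob}
Let $f$ be a distribution on $(0,2\delta)\times U$ with $Pf=0$. Then on $(0,\delta)$, $f$ is a Frobenius series with radius of convergence at least $\delta$.

Suppose moreover that $f=O(t^q)$ for some $q\in\R$ in $\mc E=\mc D'$ or $\mc E=C^\infty$. Then the coefficients of the series lie in $\mc E$, and it is an asymptotic expansion in $\mc E$.
\end{Lem}
\begin{proof}
For $t>0$ the equation expresses $\partial_t^Nf$ through lower $t$-derivatives. So $f$ is a smooth function of $t$ with values in $\mc D'(U)$ \cite[Theorem 4.4.8]{Hor}.

Choose $M$ larger than the moduli of the roots of $\chi$, and set
$$k_j(\sigma)=\frac1{2\pi\sqrt{-1}}\oint\frac{\omega^je^{\omega\sigma}}{\chi(\omega)}\,d\omega,$$
where the contour surrounds all the roots. Then $|k_j(\sigma)|\le C|\sigma|^{N-j-1}e^{M|\sigma|}$ for $\sigma\in\R$. Define
$$\mc K_\delta u(t)=\sum_j\int_\delta^tk_j\big(\log(t/t')\big)D_j(t')u(t')\,dt'.$$
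For $u=O(t^M)$, define $\mc K_0u$ in the same way with lower limit $0$. By variation of constants, both satisfy $\chi(\theta)(u-\mc Ku)=Pu$. In particular $f=f^0+\mc K_\delta f$ with $\chi(\theta)f^0=0$. So $f^0$ is a finite sum of terms $t^\gamma(\log t)^j$ with distribution coefficients, and $f^0=O(t^{-M})$.

{\bf Polynomial growth.} In the iterated integral $\mc K_\delta^nu(t)$, use the variables $\sigma_i\ge0$ defined by $t_i=te^{\sigma_1+\dots+\sigma_i}$. The integrand is
$$\pm\Big(\prod_it_ik_{j_i}(-\sigma_i)\Big)D_{j_1}(t_1)\cdots D_{j_n}(t_n)u(t_n).$$
Since $t_n\le1$, we have $t_i\le\exp(-\sigma_{i+1}-\dots-\sigma_n)$. The scalar factor is therefore at most
$$C^n(t_n/t)^{M+1}\prod_i\sigma_i^{e_i-1}\exp(-i\sigma_i).$$
By \eqref{eq:prod} and \eqref{eq:gain},
$$t^{M+1}\|\mc K_\delta^nu(t)\|_{A,\rho}\le C^nn^{-n/4}\sup_{t\le t'\le\delta}(t')^{M+1}\|u(t')\|_{A,\rho/2}.$$
For $u=f$ and fixed $t>0$ the supremum is finite, so $\mc K_\delta^nf(t)\to0$. Hence $f=\sum_n\mc K_\delta^nf^0$. The estimate for $u=f^0$ now gives $f=O(t^{-M-1})$ in $\mc G'$.

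{\bf Asymptotic expansion.} Let $\mc E$ be $\mc G'$, $\mc D'$ or $C^\infty$. Say that $u$ has an expansion to order $q$ if it is a finite sum of terms $t^\gamma(\log t)^j$ with coefficients in $\mc E$, plus $O(t^q)$. We claim that $\mc K_\delta u$ then has an expansion to order $q+\frac12$.

By Taylor's formula, $D_j(t)u(t)$ has an expansion to order $q$. The kernel is a combination of terms $(t/t')^\gamma(\log t)^a(\log t')^b$, so the finite sum is integrated explicitly. For the remainder, write $\int_\delta^t=\int_0^t-\int_0^\delta$ if $q+1>\Re\gamma$, and estimate the integral directly otherwise. This proves the claim.

Since $f=f^0+\mc K_\delta f$, polynomial growth in $\mc E$ implies an expansion to every order in $\mc E$. The expansions in the three spaces agree by uniqueness.

{\bf Convergence.} Write $f=f_1+f_2$, where $f_1$ is a finite sum as above and $f_2=O(t^{M+1})$ in $\mc G'$. Let $u_0=f_2-\mc K_0f_2$. Then $\chi(\theta)u_0=-Pf_1$ is a Frobenius series on the disc of radius $2\delta$, and by termwise integration so is $u_0$. As $u_0=O(t^{M+1})$, we may write it with exponents $\Re\gamma\ge M+1$.

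In $\mc K_0^n$, use the variables $t_i=te^{-\sigma_1-\dots-\sigma_i}$, and put $\sigma=\sum\sigma_i$. For complex $|t|\le\delta$,
$$\prod_i|t_ik_{j_i}(\sigma_i)|\le C^ne^{M\sigma}\prod_i\sigma_i^{e_i-1}\exp(-(n+1-i)\sigma_i).$$
With \eqref{eq:prod} and \eqref{eq:gain} this gives $\mc K_0^nf_2\to0$, so $f_2=\sum_n\mc K_0^nu_0$.

Consider a term $t^\gamma(\log t)^ju(t)$ of $u_0$. We have $t_n^\gamma(\log t_n)^j=t^\gamma e^{-\gamma\sigma}(\log t-\sigma)^j$, and $\sigma^le^{(M-\Re\gamma)\sigma}$ is bounded for $l\le j$. So the image of this term under $\mc K_0^n$ is $t^\gamma\sum_{l\le j}(\log t)^lu_{n,l}(t)$, where $u_{n,l}$ is holomorphic in $|t|<\delta$ and $\|u_{n,l}(t)\|_{A,\rho}\le C^nn^{-n/4}$. Summing over $n$ completes the proof.
\end{proof}

\section{Fusion}

\subsection{Ward identities}

We use the framework of \cite{Loc} and \cite[Section 5]{Fus}. A bordered surface $\Sigma$ has two points $X,Y$ on a boundary arc, with formal local coordinates, and spectator markings (points and jets) away from that arc. Two commuting Virasoro representations $(L_n^X)$ and $(L_n^Y)$, of central charge $c$, act on sections of the determinant bundle $\mc L^{\otimes c}$ over the extended Teichm\"uller space. When $Y$ is omitted there is a single representation $(L_n)$.

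Adding spectators if necessary, we assume that $\Sigma$ with its spectators has no infinitesimal automorphism. Let $m$ be real-analytic coordinates on its Teichm\"uller space. Let $z$ be a local coordinate on a half-disc along the arc, analytic in $m$, and put $x=z(X)<y=z(Y)$. For a section $\mc S$, let $\la\mc S\ra(x,y,m)$ be its value at the local coordinates $z-x$ and $z-y$, divided by the reference section of $\mc L^{\otimes c}$.

As in Section 3, a meromorphic function of $z$ acts on sections through its Laurent expansions at $x$ and $y$. For $p\in\{x,y\}$ and $k\ge2$, we have the Ward identities
\begin{equation}\label{eq:W2}
\begin{gathered}
\la L_{-1}^X\mc S\ra=\partial_x\la\mc S\ra,\qquad\la L_{-1}^Y\mc S\ra=\partial_y\la\mc S\ra,\\
\la(z-p)^{1-k}\cdot\mc S\ra=T_k(p)\la\mc S\ra+\la g_k(p,z)\cdot\mc S\ra.
\end{gathered}
\end{equation}
Here $(T_k,g_k)=\partial_p^{k-2}(T,g)/(k-2)!$. The operator $T(p)$ is of first order in $m$, with coefficients analytic in $(p,m)$, and $g(p,z)$ is analytic in $(p,z,m)$.

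These identities come from the Kodaira--Spencer computation used in Lemmas 13 and 14 of \cite{Fus}. The action of $(z-p)^{-1}$ is the sum of two terms. One is the anomaly $\frac c{12}S(p,m)$, where $S$ is the Schwarzian connection. The other is the derivative along the deformation that cuts out the half-disc, with its marked points and coordinate, and glues it back along the flow of $(z-p)^{-1}\partial_z$. This deformation moves $m$ with some velocity $a(p,m)$. The transported coordinate differs from the reference coordinate of the new surface by a vector field $g(p,z)\partial_z$ regular in the half-disc. This gives \eqref{eq:W2} for $k=2$, with $T=a\cdot\partial_m+\frac c{12}S$. Differentiating the gluing vector field in $p$ gives all $k$.

The doubles of the surfaces form an analytic family of compact marked curves. On this family $S$ is analytic, and so is $(a,g)$, as the unique solution of a linear Cousin problem. Neither $T$ nor $g$ depends on the points marked inside the half-disc. So, when $Y$ is omitted, evaluation $\psi$ at the coordinate $z-x$ satisfies
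\begin{equation}\label{eq:W1}
\psi(L_{-1}e)=\partial_x\psi(e),\qquad\psi(L_{-k}e)=T_k(x)\psi(e)+\sum_{l\ge-1}g_{k,l}\,\psi(L_le)\quad(k\ge2)
\end{equation}
for every section $e$, where $g_k(x,z)=\sum_lg_{k,l}(z-x)^{l+1}$.

For example, in $\mathbb H$ with a 2-jet marked at infinity and boundary spectators $z_i$ of weights $h_i$,
\begin{equation}\label{eq:half}
T(p)=\sum_i\Big(\frac{1}{p-z_i}\partial_{z_i}+\frac{h_i}{(p-z_i)^2}\Big),\qquad g=0.
\end{equation}

We call a linear map $b\mapsto\la b\ra$ from a tensor product of two highest-weight modules to distributions a \emph{two-point block} if it satisfies \eqref{eq:W2}. A \emph{one-point block} is a linear map from a Virasoro module to $\mc G'$ satisfying \eqref{eq:W1}. From now on the variables are $t=y-x$ and $w=(x,m)$, and $\partial_x$ is taken at fixed $t$.

\begin{Lem}\label{Lem:desc}
Let $b\in M(h_X)\otimes M(h_Y)$ have total level $n$. There is a polynomial $P_b$ in $\theta$ and $\partial_w$, with coefficients analytic up to $t=0$, such that $t^n\la b\ra=P_b\la v\otimes v'\ra$ for every two-point block. For $b=v\otimes\Delta_{r',s'}v'$, the operator $P_b$ has the form \eqref{eq:P} with $N=r's'$.
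\end{Lem}
\begin{proof}
We use induction on the level. We can take $P_{L_{-1}^Yb}=(\theta-n)P_b$ and $P_{L_{-1}^Xb}=(t\partial_x-\theta+n)P_b$. For $k\ge2$, \eqref{eq:W2} reads
\begin{equation}\label{eq:rec}
\la L_{-k}^Yb\ra=T_k(y)\la b\ra-\sum_{l\ge-1}\binom{1-k}{l+1}(-t)^{-k-l}\la L_l^Xb\ra+\la g_k(y,z)\cdot b\ra,
\end{equation}
and there is a similar formula at $X$. The vectors on the right have level at most $n+1<n+k$. Multiplying by $t^{n+k}$ proves the first claim.

Now let $b=v\otimes u'$. Then $L_l^Xb=0$ for $l>0$, $L_0^Xb=h_Xb$, and $L_{-1}^X$ is handled by the formula above. Give $\theta$ degree 1 and each $\partial_w$ degree 2. The same induction shows three things: $P_b$ has degree at most $n$; at $t=0$ it reduces to a polynomial in $\theta$ with constant coefficients; and the coefficient of $\theta^n$ in $P_b$ is that of $L_{-1}^nv'$ in $u'$. For the last point, note that \eqref{eq:rec} raises the order in $\theta$ by at most one and the level by at least two. Moving the powers of $\theta$ to the left gives \eqref{eq:P}.
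\end{proof}

A highest-weight section $\mc Z$ of weights $h_X=h_{r,s}$ and $h_Y=h_{r',s'}$ is the same thing as a function $f=\la\mc Z\ra$. Its descendants give the block $\la b\ra=t^{-n}P_bf$. This formula also defines a block when $f$ is a distribution, since \eqref{eq:W2} amounts to identities between differential operators. So we allow such sections.

The equations $\Delta^X_{r,s}\mc Z=\Delta^Y_{r',s'}\mc Z=0$ say that the block vanishes on $\Delta_{r,s}v\otimes v'$ and on $v\otimes\Delta_{r',s'}v'$. Applying Lemma \ref{Lem:desc} to the submodules these vectors generate, we see that the block descends to $B=K_{r,s}\otimes K_{r',s'}$.

Similarly, let $e$ be a highest-weight vector of weight $\eta$, and let $\Delta v$ be a singular vector of $M(\eta)$. For any one-point block, induction on the level in \eqref{eq:W1} expresses $\psi(\Delta e)$ as a differential operator applied to $\psi(e)$. This operator depends only on $\eta$ and $\Delta$. It is the null-vector operator on highest-weight sections of weight $\eta$, and we denote it by $\Delta$ again.

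\subsection{Expansion of blocks}

Let $\mc Z$ satisfy both null-vector equations. We work near a point of the diagonal $t=0$. For $b\in B$ of level $n$, set $\{b\}=t^{n+h_X+h_Y}\la b\ra$, and extend linearly. By Lemmas \ref{Lem:frob} and \ref{Lem:desc}, this is a Frobenius series:
$$\{b\}=\sum_{\eta,j}t^\eta\frac{(\log t)^j}{j!}\psi_{\eta,j}(b).$$
The operators $P_b$ shift exponents by elements of $\N$ and do not raise the power of $\log t$. Hence $\Re\eta\ge\eta_0$ and $j\le j_0$ in this sum, with $\eta_0$ and $j_0$ independent of $b$.

\begin{Lem}\label{Lem:factor}
There is a one-point block $\psi:F\to\mc G'$ such that $\psi_{\eta,j}(b)=\psi\big((L_0-\eta)^j[b]_\eta\big)$.
\end{Lem}
\begin{proof}
For $\xi\in\mf g$ and $b$ of level $n$, comparing levels gives
$$\{\xi\cdot b\}=t^{n+h_X+h_Y}\big\la t\,\xi\big((z-x)/t\big)\cdot b\big\ra.$$
Recall that $L_l$ acts on $B$ as $\zeta^{l+1}$. The first line of \eqref{eq:W2} yields
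\begin{equation}\label{eq:sc1}
\{L_{-1}b\}=t\partial_x\{b\},\qquad\{L_0b\}=\theta\{b\}.
\end{equation}
For $\xi\in\mf g_2$, the second line yields the identity of formal series
\begin{equation}\label{eq:sc2}
\{\xi\cdot b\}=\sum_{k\ge2}\xi_kt^k\Big(T_k(x)\{b\}+\sum_{l\ge-1}t^lg_{k,l}\{L_lb\}\Big).
\end{equation}
Indeed, for $\xi=\zeta^{1-k}$ this is \eqref{eq:W2} with $p=x$, after expanding $g_k$ in powers of $z-x$. The expansion is legitimate because the action on a given $b$ involves only finitely many derivatives of $g_k$ at $x$ and $y$. For $\xi=(\zeta-1)^{1-k}$, take $p=x+t$ and compare
$$(\zeta-1)^{1-k}=\sum_{i\ge0}\binom{k-2+i}{i}\zeta^{1-k-i},\qquad T_k(x+t)=\sum_{i\ge0}\binom{k-2+i}{i}t^iT_{k+i}(x),$$
and likewise for $g_k$. These two families span $\mf g_2$.

Next, we claim that if $b\in J_n$, all exponents of $\{b\}$ have real part at least $\eta_0+n$. This holds for $n\le0$, and we proceed by induction. The space $J_n$ is spanned by $L_{-1}J_{n-1}$ and by the vectors $\xi\cdot b$ with $\xi\in\mf g_i$, $b\in J_{n-i}$ and $i\ge2$. The first kind is handled by \eqref{eq:sc1}. For the second, only terms with $k\ge i$ appear in \eqref{eq:sc2}. In these terms $b\in J_{n-k}$, and $L_lb\in J_{n-k-l}$ by Lemma \ref{Lem:filt}. Since $k+l\ge1$, the induction hypothesis applies and proves the claim.

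So $\psi_{\eta,0}$ vanishes on $J_n$ for large $n$. By \eqref{eq:sc1}, $\psi_{\eta,j}(b)=\psi_{\eta,0}((L_0-\eta)^jb)$, which is zero for $j>j_0$. Hence $\psi_{\eta,0}$ factors through $F_\eta$, and this defines $\psi$. Identifying coefficients in \eqref{eq:sc1} and \eqref{eq:sc2} gives \eqref{eq:W1}.
\end{proof}

\subsection{Fusion rules}

In a series $\sum t^{\eta-h_X-h_Y}(\log t)^jf_{\eta,j}$, call a nonzero coefficient $f_{\eta,j}$ \emph{leading} if $f_{\eta,i}=0$ for $i>j$, and $f_{\eta-n,i}=0$ for all $n\in\N^*$ and all $i$. Each class of exponents modulo $\Z$ that is present has one leading coefficient. We regard it as a highest-weight section of weight $\eta$ at $X$.

\begin{Thm}\label{Thm:main}
Let $\tau>0$ and $r,s,r',s'\in\N^*$. Let $\mc Z$ be a local section, smooth or distributional, defined for $Y$ close to $X$ on its right. Assume that it is highest-weight, with weights $h_X=h_{r,s}$ and $h_Y=h_{r',s'}$, and that
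$$\Delta^X_{r,s}\mc Z=\Delta^Y_{r',s'}\mc Z=0.$$
\begin{enumerate}
\item Near each point of the diagonal, $f=\la\mc Z\ra$ has an expansion
$$f=\sum_\eta\ \sum_{0\le j<|\Lambda(\eta)|}t^{\eta-h_X-h_Y}(\log t)^jf_{\eta,j}$$
that converges in $\mc G'$. There are no logarithms if $\tau\notin\Q$. If $f=O(t^q)$ for some $q\in\R$ in $\mc D'$ (resp. $C^\infty$), then the coefficients lie in that space and the expansion is asymptotic there.
\item Every leading coefficient $f_{\eta,j}$ satisfies a null-vector equation of positive level. The module $L(\eta)$ occurs in $\bigoplus_{\mu\in\Lambda(\eta)}K_\mu$. If $\Delta v\in M(\eta)$ is singular at level $n$ and $L(\eta+n)$ does not occur in this sum, then $\Delta f_{\eta,j}=0$.
\item Let $f_{\eta,j}$ be leading, with $\eta=h_\lambda$ and $\lambda\in\Lambda$. Then
$$\Delta_\lambda f_{\eta,j}=0$$
if $\tau\notin\Q$, or if $\mu\le\lambda$ componentwise for all $\mu\in\Lambda(\eta)$. The latter condition holds in each of the following cases:
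\begin{enumerate}
\item $\lambda=(r+r'-1,s+s'-1)$;
\item $s=s'=1$ and $\tau>\frac12$, that is, $\kappa<8$;
\item $(r',s')=(2,1)$, $\lambda=(r-1,s)$ and $r\tau\notin\{1,\dots,s\}$.
\end{enumerate}
\end{enumerate}
\end{Thm}
\begin{proof}
1. The expansion and its regularity come from Lemmas \ref{Lem:frob} and \ref{Lem:desc}. By Lemma \ref{Lem:factor},
$$j!\,f_{\eta,j}=\psi(e),\qquad e=(L_0-\eta)^j[v\otimes v']_\eta.$$
By Proposition \ref{Prop:F}, $e=0$ if $j\ge|\Lambda(\eta)|$, and also if $j\ge1$ and $\tau\notin\Q$.

2. Let $f_{\eta,j}$ be leading, and set
$$V_0=\bigoplus_{n\ge1}F_{\eta-n}+\sum_{i\ge1}\C(L_0-\eta)^ie.$$
This space is stable under $L_l$ for $l\ge0$. We have $\psi(V_0)=0$, because $f_{\eta,j}$ is leading and the $P_b$ shift exponents by elements of $\N$. By \eqref{eq:W1} and induction on the level of a monomial in the negative modes, $\psi$ vanishes on the submodule $V$ generated by $V_0$.

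Thus $\psi$ is a one-point block on $F/V$. In this quotient $e$ is a highest-weight vector of weight $\eta$, and it is nonzero since $\psi(e)\ne0$. Let $H$ be the module it generates. By Proposition \ref{Prop:F}, every simple module occurring in $H$ occurs in $\bigoplus_{\mu\in\Lambda(\eta)}K_\mu$. This applies to $L(\eta)$. It also applies to $L(\eta+n)$ whenever $\Delta e\ne0$ in $H$. So under the stated hypothesis $\Delta e=0$, and $j!\,\Delta f_{\eta,j}=\psi(\Delta e)=0$.

It remains to see that some singular vector of positive level annihilates $e$. Let $p(n)$ be the number of partitions of $n$. Level $n$ of $K_{a,b}$ has dimension $p(n)-p(n-ab)$, and $p(n+1)/p(n)\to1$. So $\dim F_{\eta+n}=o(p(n))$ by Proposition \ref{Prop:F}. The map $M(\eta)\to H$ therefore has a nonzero kernel, and a vector of lowest level in this kernel is singular.

3. Let $h^*$ be the weight of $\Delta_\lambda v$. If $\tau\notin\Q$, each $K_\mu$ is simple and $h_\mu\ne h^*$. If $\mu\le\lambda$, then $\lambda-\mu\in(2\N)^2$ and Lemma \ref{Lem:absent} applies. In both cases we conclude by 2.

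Case (a) is clear. In case (b), let $\lambda=(a,1)$ and $\mu=(a',1)$ with $a'>a$. Then $a+a'\ge4$, so
$$h_\mu-h_\lambda=\tfrac14(a'-a)\big((a+a')\tau-2\big)>0,$$
and $\mu\notin\Lambda(h_\lambda)$. In case (c), the only other channel is $(r+1,s)$, and $h_{r-1,s}-h_{r+1,s}=s-r\tau\notin\N$.
\end{proof}

For $(r',s')=(2,1)$, $r\ge2$ and $r\tau\notin\Z$, the theorem gives
$$f=t^{\alpha_+}f_+(t)+t^{\alpha_-}f_-(t),\qquad\alpha_\pm=h_{r\pm1,s}-h_X-h_Y,\qquad\Delta_{r\pm1,s}f_\pm(0)=0,$$
with $f_\pm$ holomorphic in $t$ with values in $\mc G'$. This is the decomposition expected after Theorem 15 of \cite{Fus}. By Proposition \ref{Prop:rough}, $\mc G'$ cannot be replaced with $C^\infty$.

\begin{Cor}\label{Cor:limit}
In the setting of Theorem \ref{Thm:main}, let $\lambda=(r+r'-1,s+s'-1)$ and $\alpha=h_\lambda-h_X-h_Y$.
\begin{enumerate}
\item If $|f|\le Ct^\alpha$ locally, then $f_0=\lim_{t\downarrow0}t^{-\alpha}f$ exists in the weak-$*$ topology of $L^\infty_{\rm loc}$, and $\Delta_\lambda f_0=0$.
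\item Let $\mc Z$ be smooth, $(r',s')=(2,1)$ and $r\tau>s$. Assume that $|f|\le Ct^{\alpha-\eps}$ locally, for some $\eps<r\tau-s$. Then $t^{-\alpha}f$ extends smoothly to $t=0$, and its boundary value satisfies $\Delta_{r+1,s}f_0=0$.
\end{enumerate}
\end{Cor}
\begin{proof}
1. The expansion holds in $\mc D'$. The bound excludes all terms with $\eta<h_\lambda$, and all logarithms at $\eta=h_\lambda$. So $t^{-\alpha}f\to f_{h_\lambda,0}$ in $\mc D'$, hence weakly-$*$ by boundedness. This coefficient is zero or leading, and case (a) of the theorem applies.

2. We use the regularity result \cite[Lemma 2]{Fus}, as applied in the first half of the proof of Theorem 15 there. It states that if $\Delta_{2,1}^Y\mc Z=0$, the indicial exponents are $\alpha_-<\alpha_+$, and $f=O(t^{\alpha_-+\eps'})$ for some $\eps'>0$, then $t^{-\alpha_+}f$ extends smoothly to $t=0$. It does not require $\tau$ to be irrational. Here $\alpha_+=\alpha$ and $\alpha_+-\alpha_-=r\tau-s$, so it applies, and we conclude by 1.
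\end{proof}

Finally, the exception in case (c) is necessary.

\begin{Prop}\label{Prop:exc}
Let $(r',s')=(2,1)$, $r\ge2$ and $r\tau\in\{1,\dots,s\}$. In the setting \eqref{eq:half} with no points $z_i$, there is a smooth solution of both null-vector equations whose leading coefficient has weight $h_{r-1,s}$ and is not annihilated by $\Delta_{r-1,s}$.
\end{Prop}
\begin{proof}
Here $T=g=0$. So $\Delta_{r-1,s}$ acts as $\partial_x^{(r-1)s}$, and each $P_b$ is a polynomial in $\theta$ and $t\partial_x$ with constant coefficients. Let $a=(1-\tau)/2$. By \eqref{eq:rec}, when the weight at $X$ is $h(\nu)$, the equation at $Y$ is $Q_\nu f=0$ with
$$Q_\nu=(\theta-a)^2-\nu^2/4-\tau t\partial_x.$$
Let $k=s-r\tau\in\N$, so that $h_X=h(k)$ and $a+k/2=h_{r-1,s}-h_X-h_Y$. For any polynomial $p$, the finite sum
$$f=\sum_{n\ge0}\frac{\tau^nk!}{n!\,(k+n)!}\,t^{a+k/2+n}p^{(n)}(x)$$
solves $Q_kf=0$.

Let $\nu=r\tau+s=2s-k\in\N^*$ and $\tilde f=\la\Delta_{r,s}v\otimes v'\ra$. The form of $P_b$ gives
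$$\tilde f=\sum_{n\ge-(r-1)s}c_n\,t^{a-\nu/2+n}p^{(n+(r-1)s)}(x),$$
with constants $c_n$ independent of $p$. Since $\Delta_{r,s}v$ is highest-weight of weight $h(\nu)$ and the two representations commute, $Q_\nu\tilde f=0$. As $p$ is arbitrary, this means $n(n-\nu)c_n=\tau c_{n-1}$. Starting from $n=\nu$ and going down, we get $c_n=0$ for all $n<\nu$.

Now take $p(x)=x^{(r-1)s}$. Then $\tilde f=0$, so $f$ solves both equations. Its leading coefficient is $p$, and $\partial_x^{(r-1)s}p\ne0$.
\end{proof}

\section{Fusion of several points}

We work in the half-plane setting \eqref{eq:half}. The BPZ operator with label $(a,b)$ at a marked point $q$ is obtained from $\Delta_{a,b}$ by the substitutions
\begin{equation}\label{eq:BPZ}
L_{-1}\mapsto\partial_q,\qquad L_{-k}\mapsto\sum_{p\ne q}\Big(\frac{(k-1)h_p}{(p-q)^k}-\frac1{(p-q)^{k-1}}\partial_p\Big)\quad(k\ge2).
\end{equation}
The sum runs over the other marked points $p\in\R$, of weights $h_p$.

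Section 7 of \cite{Fus} fuses points with labels $(2,1)$ and $(1,2)$. It assumes that $\tau$ is irrational and that the limit exists and is smooth. The next statement needs none of these assumptions.

\begin{Cor}\label{Cor:iter}
Let $\tau>0$. Let $x_1<\dots<x_n$ range over an interval, and let the spectators range over an open set of configurations away from it. Suppose that a measurable function $Z$ is a weak solution of the BPZ equation with label $(r_i,s_i)$ at each $x_i$, and that
$$|Z|\le C\prod_{i<j}(x_j-x_i)^{e_ie_j/(2\tau)},\qquad e_i=(r_i-1)\tau-(s_i-1).$$
Set $Z_1=Z$. Then the limits
$$Z_j=\lim_{x_j\downarrow x_1}(x_j-x_1)^{-(e_1+\dots+e_{j-1})e_j/(2\tau)}Z_{j-1},\qquad j=2,\dots,n,$$
exist weakly-$*$ in $L^\infty_{\rm loc}$. The function $Z_n$ is a weak solution of the BPZ equation at $x_1$ with label $\big(1+\sum(r_i-1),\,1+\sum(s_i-1)\big)$.
\end{Cor}
\begin{proof}
For $\lambda=(r_1+r_2-1,s_1+s_2-1)$, we have $h_\lambda-h_{r_1,s_1}-h_{r_2,s_2}=e_1e_2/(2\tau)$. Treating $x_3,\dots,x_n$ as spectators, Corollary \ref{Cor:limit} gives $Z_2$ and its equation at $x_1$. The bound passes to the limit, with $e_1+e_2$ attached to $x_1$.

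To iterate, we check the equation at $q=x_i$ for $i\ge3$. With $\xi(p)=(p-q)^{1-k}$, the points $x=x_1$ and $x+t=x_2$ contribute
$$-\xi(x)\partial_x-\xi'(x)(\theta+h_X+h_Y)+tA$$
to \eqref{eq:BPZ}, where $A$ is a polynomial in $\theta$ with coefficients analytic at $t=0$. On the first term of the expansion, $\theta+h_X+h_Y$ acts as $h_\lambda$. This is the contribution of a single point of weight $h_\lambda$, so $Z_2$ satisfies the equation at $x_i$.
\end{proof}

In Proposition \ref{Prop:rough}, both SLE seeds take part in the collision. If a third seed stays away from it, smoothness is restored in all channels.

\begin{Prop}
In Theorem \ref{Thm:main}, consider the setting \eqref{eq:half}. Suppose that $f$ also solves the BPZ equation with label $(2,1)$ at $z_1$, and that $|f|\le Ct^{-M}$ locally for some $M$. Then all the $f_{\eta,j}$ are smooth, and the expansion is asymptotic in $C^\infty$.
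\end{Prop}
\begin{proof}
Put $t=\eps e^\ell$ with $|\ell|<1$. Up to a potential, the operator at $z_1$ becomes
$$\partial_{z_1}^2+\frac\tau{x-z_1}\partial_x-\frac{\tau}{(x-z_1)(x+\eps e^\ell-z_1)}\partial_\ell+\sum_{i\ge2}\frac\tau{z_i-z_1}\partial_{z_i}.$$
All coefficients, including the potential, are smooth in $\eps$ up to $\eps=0$. The drift coefficients are linearly independent rational functions of $z_1$, also at $\eps=0$. So $\partial_{z_1}$, the drift and their iterated brackets span the tangent space, which is H\"ormander's condition.

For a smooth family of such operators, solutions are smooth and satisfy interior estimates $\sup_A|\nabla^kf|\le C\sup_{A'}|f|$ for $A\Subset A'$, with constants locally bounded in the parameter \cite[Section 4.1.3]{Fus}. Hence $\partial_w^\beta f=O(t^{-M})$ locally for every $\beta$. This means $f=O(t^{-M})$ in $C^\infty$, and Theorem \ref{Thm:main} applies.
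\end{proof}

\end{document}
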